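\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On Singularities and Generic Global Solutions of the Real Hamiltonian Forms of Affine Toda Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Cauchy problem with data of arbitrary size is studied for the real Hamiltonian forms (RHF) of affine Toda field theories, which Gerdjikov and Grahovski attached to $\mathbb{Z}_2$-symmetries of extended Dynkin diagrams. All affine Kac--Moody algebras are covered. We show that the $\tau$-functions of the nodes fixed by the symmetry never vanish, and that a generic solution is singular only at isolated points. These points are vortices which change the topological charge but not the energy. The RHF fall into three classes: always global, generically global, and stably singular. The middle class consists of exactly two models, of types $\A_2^{(1)}$ and $\A_3^{(1)}$. Both have indefinite kinetic energy and solutions that blow up, yet their generic solution exists for all time.
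\end{abstract}

\section{Introduction}

Let $A=(a_{jk})_{j,k=0}^r$ be an affine Cartan matrix, twisted or not. Its admissible roots $\alpha_0,\dots,\alpha_r$ span a Euclidean space $\E=\R^r$ and satisfy
\[
a_{jk}=(\alpha_j^\vee,\alpha_k),\qquad \alpha_j^\vee=\frac{2\alpha_j}{(\alpha_j,\alpha_j)},\qquad \sum_j n_j\alpha_j=0,
\]
with coprime positive integers $n_j$. In laboratory coordinates the affine Toda field theory (ATFT) reads
\begin{equation}\label{toda}
\Box q=\sum_{j=0}^r n_j\alpha_j e^{-(\alpha_j,q)},\qquad \Box=\partial_t^2-\partial_x^2=-4\partial_+\partial_-,\qquad x_\pm=x\pm t .
\end{equation}

Let $\sigma$ be a symmetry of the extended Dynkin diagram (EDD) with $\sigma^2=\mathrm{id}$. The isometry $\alpha_j\mapsto\alpha_{\sigma j}$ has eigenspaces $\E_\pm$. The real Hamiltonian form (RHF) attached to $\sigma$ in \cite{GG05} is the restriction of the complexified system (\ref{toda}) to fields with values in
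\[
\E_\sigma=\E_+\oplus i\E_-=\{q\in\E\otimes\C:\ \overline{(\alpha_j,q)}=(\alpha_{\sigma j},q)\ \text{for all } j\}.
\]
For $q=q^++iq^-$ its Hamiltonian density is
\begin{equation}\label{ham}
\mathcal H=\tfrac12\bigl(|q^+_t|^2+|q^+_x|^2\bigr)-\tfrac12\bigl(|q^-_t|^2+|q^-_x|^2\bigr)+\sum_j n_je^{-(\alpha_j,q^+)}\cos(\alpha_j,q^-).
\end{equation}
If both $\E_+$ and $\E_-$ are nonzero, the energy is unbounded in both directions and gives no control of the solutions.

A \emph{datum} is a pair $(q_0,p_0)=(q,q_t)|_{t=0}$ of $\E_\sigma$-valued functions, with $q_0$ continuous and $p_0$ locally integrable. It defines the free wave
\[
\varphi=\varphi_+(x_+)+\varphi_-(x_-),\qquad \varphi_\pm(y)=\tfrac12q_0(y)\pm\tfrac12\int_0^y p_0 .
\]
Let $\Delta(P)$ be the closed characteristic triangle with apex $P$ and base on $t=0$. A solution is a continuous field with $q(P)=\varphi(P)+\frac12\iint_{\Delta(P)}\sum_j n_j\alpha_je^{-(\alpha_j,q)}\,dx\,dt$. It is unique by Gronwall's inequality.

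As phase space $\mathcal M$ we take the sum of a fixed smooth datum, for example a vacuum or a kink profile, and one of the following spaces:
\begin{itemize}
\item $H^s\times H^{s-1}$ with $s\ge1$;
\item pairs of Schwartz functions;
\item pairs of smooth functions, with the compact-open $C^\infty$ topology.
\end{itemize}
A property is \emph{generic} if it holds on a countable intersection of open dense subsets of $\mathcal M$.

In Section 3 we attach to each datum functions $\tau_0,\dots,\tau_r$ on $\R^2$ and put
\begin{equation}\label{q}
q=\varphi+\sum_j\alpha_j^\vee\log\tau_j,\qquad Z=\{\tau_0\tau_1\cdots\tau_r=0\}.
\end{equation}
We call $P\in Z$ a \emph{simple vortex} if exactly two of the functions vanish at $P$, these are $\tau_j$ and $\tau_{\sigma j}$ with $j$ and $\sigma j$ non-adjacent, and $d\tau_j(P):\R^2\to\C$ is invertible. Such a point is isolated in $Z$. Near it
\[
q=(\alpha_j^\vee+\alpha_{\sigma j}^\vee)\log|\tau_j|+i(\alpha_j^\vee-\alpha_{\sigma j}^\vee)\arg\tau_j+\text{a continuous function}.
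\]
So $q$ has monodromy $\pm2\pi i(\alpha_j^\vee-\alpha_{\sigma j}^\vee)$ around $P$. We denote by $\Gamma$ the lattice generated by the vectors $2\pi i(\alpha_j^\vee-\alpha_{\sigma j}^\vee)$, $0\le j\le r$. These are periods of the potential.

\begin{theorem}\label{t1}
The following hold for every $A$ and $\sigma$.
\begin{enumerate}
\item[(a)] The $\tau_j$ are of class $C^1$, and smooth for smooth data. They depend continuously on the datum in $C^1_{\rm loc}$ and satisfy $\overline{\tau_j}=\tau_{\sigma j}$. If $\sigma j=j$, then $\tau_j\ge1$ on all of $\R^2$.
\item[(b)] The set $Z$ has measure zero. Formula (\ref{q}) defines a solution $\R^2\setminus Z\to\E_\sigma/\Gamma$ of (\ref{toda}) with the given datum. The Cauchy problem has a solution on all of $\R^2$ if and only if $Z$ is empty.
\item[(c)] Let $K_R=\{|x|+|t|\le R\}$. The set $\mathcal O_R$ of data for which every point of $Z\cap K_R$ is a simple vortex is open and dense in $\mathcal M$. Hence for generic data $Z$ is discrete and consists of simple vortices.
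\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Each RHF belongs to exactly one of three classes.
\begin{enumerate}
\item[I.] $\sigma=\mathrm{id}$, or $A=\A_1^{(1)}$. Every datum has a global solution.
\item[II.] $A=\A_2^{(1)}$ and $\sigma$ is a transposition, or $A=\A_3^{(1)}$ and $\sigma$ is the reflection of the square in a line through the midpoints of two sides. A generic datum has a global solution, but some smooth data blow up.
\item[III.] All other cases. The data that develop a simple vortex form a non-empty open set. In the compact-open $C^\infty$ topology this set is also dense.
\end{enumerate}
\end{theorem}

The notion of RHF comes from \cite{GKMV}, and the reality conditions used here go back to Evans \cite{Evans}. Gerdjikov and Grahovski constructed the RHF of ATFT in \cite{GG05} and anticipated there that different forms may have qualitatively different dynamics. The later papers \cite{GG06,GGS,GG24} treat further algebras and the spectral theory of the Lax operator. For the elliptic equations, real forms have been classified in terms of affine diagrams \cite{CT,McI}. Khastgir and Sasaki \cite{KS} gave explicit solutions of the complex $\A_n^{(1)}$ theory that become singular at points. In the real Liouville equation singularities form curves \cite{JPP}. The link between singularities and Bruhat or Birkhoff cells is known for Toda chains \cite{FH,CK} and for timelike surfaces \cite{BS}.

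Formula (\ref{q}) is not new. It is the Leznov--Saveliev solution \cite{LS,OTU}, written in terms of Cauchy data by Papadopoulos and Spence \cite{PS}. Class I is classical: it consists of the standard real ATFT and the sine-Gordon model. To our knowledge, the non-vanishing at fixed nodes, the description of the generic singularities and the classes II and III are new.

In Section 2 we establish the properties of the holonomy. In Section 3 we solve the Cauchy problem and show that vortices conserve energy and momentum. Section 4 contains the proofs of Theorems \ref{t1}(c) and \ref{t2}, and Section 5 the explicit models.

\section{The properties of the holonomy}

Let $\mathfrak g$ be the Kac--Moody algebra of $A$. We denote its Chevalley generators by $e_j,f_j$, its simple roots by $\hat\alpha_j$, its fundamental weights by $\Lambda_j$, and its Weyl group by $W=\la s_j\ra$. Put $\rho=\sum_j\Lambda_j$. Let $V_j=L(\Lambda_j)$ and $V=L(\rho)$ be the irreducible highest weight modules, with highest vectors $v_j$ and $v$. We identify $V$ with the submodule of $\bigotimes_jV_j$ generated by $v=\bigotimes_jv_j$. The \emph{depth} of a weight $\Lambda-\beta$ of $L(\Lambda)$ is the height of $\beta$.

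We use the following facts for dominant integral $\Lambda$, see \cite[Theorem 11.7, Proposition 11.4, Chapter 3]{Kac}.
\begin{enumerate}
\item $L(\Lambda)$ has a positive definite Hermitian product with $e_j^*=f_j$. We take it linear in the second argument, with highest vectors of norm one.
\item Any two weights $\mu,\nu$ of $L(\Lambda)$ satisfy $(\mu|\nu)\le(\Lambda|\Lambda)$, with equality only if $\mu=\nu\in W\Lambda$.
\item $w\Lambda_j\ne\Lambda_j$ if and only if $s_j$ occurs in a reduced word for $w$.
\item $\rho-w\rho$ is the sum of the $\ell(w)$ positive roots $\beta$ with $w^{-1}\beta<0$, and these roots are real.
\end{enumerate}

Let $L$ be a finite tensor product of such modules, graded by total depth. Let $\hat L$ be the Fr\'echet space of series $\psi=\sum_n\psi_n$ with $\|\psi\|_s=\sum_ns^n\|\psi_n\|<\infty$ for all $s\ge1$. Completions of this kind were introduced by Goodman and Wallach \cite{GW}.

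\begin{lemma}\label{l1}
Let $U(y)$ be a continuous function with values in the span of the $e_j$ and $f_j$. Then
\[
T(y,y')=\sum_{k\ge0}\int_{y'}^{y}dy_1\int_{y'}^{y_1}dy_2\cdots\int_{y'}^{y_{k-1}}dy_k\,U(y_1)\cdots U(y_k)
\]
converges to a continuous operator on $\hat L$. The convergence is uniform when $y$, $y'$ and the coefficients of $U$ are bounded.
\end{lemma}

\begin{proof}
Let $\Lambda-\beta$ be a weight of $L(\Lambda)$ of depth at most $n$. By fact 2, $(\beta|\beta)\le2(\Lambda|\beta)=O(n)$. The form is positive semidefinite on the root lattice, so the Cauchy--Schwarz inequality gives $(\Lambda-\beta|\hat\alpha_j)=O(\sqrt{n+1})$. Hence every irreducible module over the $j$-th $sl(2)$ that meets depth $n$ has dimension $O(\sqrt{n+1})$.

It follows that $e_j$ and $f_j$ have norm at most $C\sqrt{n+1}$ at depth $n$. The same bound, with another $C$, holds in $L$. Since $(n+k)!/n!\le2^{n+k}k!$, any $k$ generators satisfy
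\[
\|X_1\cdots X_k\psi\|_s\le(2Cs)^k\sqrt{k!}\;\|\psi\|_{2s}.
\]
The $k$-th integral runs over a simplex of volume $|y-y'|^k/k!$, and the claim follows.
\end{proof}

The usual properties now follow term by term:
\[
\partial_yT=U(y)T,\qquad\partial_{y'}T=-TU(y'),\qquad T(y,y')T(y',y'')=T(y,y'').
\]
Moreover $T$ acts factorwise on tensor products, and it is real-analytic in $y,y'$ and in parameters whenever $U$ is.

Let $\G$ be the group generated by all these holonomies. It contains $\exp X$ for each $X$ in the span of the generators. Let $\G_\sigma$ be the subgroup generated by the holonomies of those $U$ that are fixed by the antilinear map $e_j\mapsto e_{\sigma j}$, $f_j\mapsto f_{\sigma j}$. This map induces antiunitary maps $V_j\to V_{\sigma j}$ and $V\to V$, which send highest vectors to highest vectors and commute with $\G_\sigma$. For $g\in\G$ put
\[
\tau_j(g)=\la v_j,gv_j\ra .
\]
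Then $\overline{\tau_j(g)}=\tau_{\sigma j}(g)$ for $g\in\G_\sigma$.

The next two lemmas are versions for $\G$ of the Leznov--Saveliev identity \cite{LS} and of the Birkhoff decomposition of Peterson and Kac \cite{PK}.

\begin{lemma}\label{l2}
For $g\in\G$,
\[
\tau_j(g)\la f_jv_j,gf_jv_j\ra-\la f_jv_j,gv_j\ra\la v_j,gf_jv_j\ra=\prod_{k\ne j}\tau_k(g)^{-a_{kj}} .
\]
\end{lemma}

\begin{proof}
The unit vectors $(v_j\otimes f_jv_j-f_jv_j\otimes v_j)/\sqrt2$ and $\bigotimes_{k\ne j}v_k^{\otimes(-a_{kj})}$ are annihilated by all $e_k$. Their weights agree on all coroots. So by the commutation relations every monomial in the generators has the same diagonal matrix element on both vectors. The same is then true of $g$, which is the assertion.
\end{proof}

\begin{lemma}\label{l3}
Let $g\in\G$ and let $d(g)$ be the least depth at which $gv$ has a nonzero component. This component has weight $w\rho$ for a unique $w=w(g)\in W$. The component of $gv_j$ of least depth has weight $w\Lambda_j$. In particular $\tau_j(g)=0$ if and only if $s_j$ occurs in $w$. If $g\in\G_\sigma$, then $w$ is fixed by the automorphism $s_j\mapsto s_{\sigma j}$.
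\end{lemma}

\begin{proof}
Write $\psi=gv$ and $d=d(g)$. Let $\Omega=\sum_aX_a\otimes X^a$, the sum running over dual bases of $\mathfrak g$ consisting of root vectors and Cartan elements. This operator commutes with $\mathfrak g$ on $V\otimes V$, because $2\Omega$ is the Casimir operator of the product minus those of the factors. So $\Omega=(\rho|\rho)$ on the submodule generated by $v\otimes v$.

All components of $\psi\otimes\psi=g(v\otimes v)$ lie in this submodule, and the first of them is $\psi_d\otimes\psi_d$. Project the identity $\Omega(\psi_d\otimes\psi_d)=(\rho|\rho)\psi_d\otimes\psi_d$ onto depth $d$ in both factors. Only the Cartan part of $\Omega$ contributes. Thus $(\mu|\nu)=(\rho|\rho)$ for all weights $\mu,\nu$ occurring in $\psi_d$. By fact 2 only one weight occurs, and it equals $w\rho$. The element $w$ is unique because $\rho$ is regular.

The vector $\psi_d$ is the tensor product of the first components of the $gv_j$. These are therefore weight vectors, with weights $\mu_j$ such that $\sum_jw^{-1}\mu_j=\sum_j\Lambda_j$. Since $w^{-1}\mu_j\le\Lambda_j$, we get $\mu_j=w\Lambda_j$, and fact 3 applies.

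Finally, for $g\in\G_\sigma$ the vector $\psi$ is fixed by the antiunitary map of $V$. So $\rho-w\rho$ is $\sigma$-invariant, and hence so is $w$.
\end{proof}

The following lemma shows that every degeneracy other than a vortex has real codimension at least three.

\begin{lemma}\label{l4}
Let $g\in\G_\sigma$ with $d=d(g)>0$, and suppose that $\tau_j(g)\ne0$ whenever $\sigma j=j$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $d=2$ and $w(g)=s_js_{\sigma j}$, where $j\ne\sigma j$ are non-adjacent.
\item[(ii)] $d\ge3$, and there is a real-analytic family $\kappa(\zeta)\in\G_\sigma$, $\zeta\in\R^3$, with $\kappa(0)=1$ and the following property. The map sending $\zeta$ to the part of $\kappa(\zeta)gv$ of depth less than $d$ has rank $3$ at $\zeta=0$.
\end{enumerate}
If $A=\A_1^{(1)}$ and $\sigma\ne\mathrm{id}$, then $d(g)=0$ for all $g\in\G_\sigma$.
\end{lemma}

\begin{proof}
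For $\A_1^{(1)}$ each $w\ne1$ has a unique reduced word, and the exchange of $s_0$ and $s_1$ changes this word. This proves the last statement, and we exclude this case from now on.

The element $w=w(g)$ is $\sigma$-invariant and involves no fixed node. So $\ell(w)\ne1$. If $w=s_js_k$ has length two, then $k=\sigma j$ and $s_js_k=s_ks_j$, which gives (i).

Let now $\ell(w)\ge3$, so that $d\ge3$ by fact 4. Put $\psi=gv$. For $X$ in the subalgebra $\mathfrak n_+$ generated by the $e_j$, let $\pi(X)$ be the part of $X\psi$ of depth less than $d$. We claim that $\pi$ has complex rank at least $\ell(w)$.

Choose root vectors $E_\beta$ for the roots $\beta$ of fact 4. As $(w\rho|\beta)<0$, the vectors $E_\beta\psi_d$ are nonzero. They have distinct weights, so they are linearly independent. Let $X=\sum c_\beta E_\beta\ne0$, and let $m$ be the greatest height of a root with $c_\beta\ne0$. The component of $X\psi$ of depth $d-m$ is $\sum_{\mathrm{ht}\,\beta=m}c_\beta E_\beta\psi_d\ne0$. This proves the claim.

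It remains to realize three independent directions inside $\G_\sigma$. Let $\mathcal X$ be the set of elements $ze_j+\bar ze_{\sigma j}$ with $z\in\C$ and $0\le j\le r$. Each of them is locally nilpotent in the adjoint representation. Indeed, the invariant form is positive definite on the span of $\hat\alpha_j$ and $\hat\alpha_{\sigma j}$, while roots have bounded length.

Let $\mathcal B\subset\G_\sigma$ be generated by $\exp\mathcal X$. The complex span of the elements $\mathrm{Ad}(b)X$, with $b\in\mathcal B$ and $X\in\mathcal X$, contains all $e_j$. It is stable under $\exp(t\,\mathrm{ad}X)$, hence under $\mathrm{ad}X$, for all $X\in\mathcal X$. So it equals $\mathfrak n_+$. We can therefore choose three elements $\mathrm{Ad}(b_m)X_m$ with linearly independent images under $\pi$. The family $\kappa(\zeta)=\prod_{m=1}^3b_m\exp(\zeta_mX_m)b_m^{-1}$ satisfies (ii).
\end{proof}

\section{The Cauchy problem for the RHF of ATFT}

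Given a datum, put $c_j=n_j(\alpha_j,\alpha_j)/2$ and
\[
u_j^\pm(y)=\tfrac12\sqrt{c_j}\,e^{-(\alpha_j,\varphi_\pm(y))},\qquad U(y)=\sum_j\bigl(u_j^+(y)e_j+u_j^-(y)f_j\bigr).
\]
Since $\overline{u_j^\pm}=u_{\sigma j}^\pm$, the holonomy $T$ of $U$ lies in $\G_\sigma$. For $h\in\G_\sigma$ define
\[
g^h(x,t)=T(x_+,0)\,h\,T(0,x_-),\qquad\tau_j^h=\tau_j(g^h).
\]
The $\tau$-functions of the datum are those with $h=1$, that is
\[
\tau_j(x,t)=\la v_j,T(x_+,x_-)v_j\ra .
\]
Their values on a triangle $\Delta(P)$ depend only on the datum on its base. Indeed, that part of the datum determines $\varphi_\pm$ on the base up to opposite constants. These constants cancel, since each nonzero term of $\tau_j$ contains $e_k$ and $f_k$ equally often.

Differentiation gives
\begin{equation}\label{der}
\partial_+\tau_j^h=u_j^+(x_+)\la f_jv_j,g^hv_j\ra,\qquad\partial_-\tau_j^h=-u_j^-(x_-)\la v_j,g^hf_jv_j\ra,
\end{equation}
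and $\partial_+\partial_-\tau_j^h=-u_j^+(x_+)u_j^-(x_-)\la f_jv_j,g^hf_jv_j\ra$. By Lemma \ref{l2}, for every $h$ these functions solve
\begin{equation}\label{hir}
\tau_j\,\partial_+\partial_-\tau_j-\partial_+\tau_j\,\partial_-\tau_j=-\frac{c_j}{4}\,e^{-(\alpha_j,\varphi)}\prod_{k\ne j}\tau_k^{-a_{kj}} .
\end{equation}
Where no $\tau_k$ vanishes, and with $q$ given by (\ref{q}), this means
\begin{equation}\label{log}
\Box\log\tau_j=c_je^{-(\alpha_j,q)} .
\end{equation}
As $c_j\alpha_j^\vee=n_j\alpha_j$, the field $q$ solves (\ref{toda}). For $h=1$ we have $\tau_j=1$ on $t=0$, and $d\tau_j=0$ there by (\ref{der}). So $q$ has the prescribed datum.

\begin{proof}[Proof of Theorem \ref{t1}(a)]
Regularity and continuous dependence follow from Lemma \ref{l1} and (\ref{der}). Reality was noted in Section 2.

Let $\sigma j=j$. Then $\tau_j$ is real and $e^{-(\alpha_j,\varphi)}>0$. In the product in (\ref{hir}), each exchanged pair $k\ne\sigma k$ contributes the factor $|\tau_k|^{-2a_{kj}}\ge0$. Hence $\Box\log\tau_j\ge0$ wherever the $\tau$-functions of all fixed nodes are positive, whether or not the other ones vanish. If they are positive on $\Delta(P)$, then
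\begin{equation}\label{pos}
\log\tau_j(P)=\tfrac12\iint_{\Delta(P)}\Box\log\tau_j\,dx\,dt\ge0 .
\end{equation}

Suppose that the function of some fixed node has a zero $P_0$. Among the zeros of all such functions in $\Delta(P_0)$, choose one, $P_1$, with minimal $|t|$. Then (\ref{pos}) holds for all fixed $j$ and all $P\in\Delta(P_1)\setminus\{P_1\}$. By continuity $\tau_j(P_1)\ge1$ for all fixed $j$, a contradiction. So (\ref{pos}) holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
Take real logarithms at the fixed nodes and conjugate logarithms at the exchanged ones. Then (\ref{q}) takes values in $\E_\sigma$ and is defined modulo $\Gamma$. If $Z$ is empty, the logarithms are single-valued and $q$ is a global solution.

If $Z$ is not empty, choose as above $P_1\in Z$ with $\Delta(P_1)\cap Z=\{P_1\}$. On $\Delta(P_1)\setminus\{P_1\}$ the field $q$ is the solution of the Cauchy problem. If it were bounded there, then (\ref{log}) would bound all $\log\tau_j$, which is impossible. So $q$ blows up at $P_1$.

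By Lemma \ref{l3}, $Z$ is the set where $d=d(T(x_+,x_-))$ is positive. Fix $x_-$, put $\psi=T(x_+,x_-)v$, and consider a point with $d>0$. The component $\psi_{d-1}$ vanishes there, and its $x_+$-derivative is $\sum_ju_j^+e_j\psi_d$. The terms of this sum have different weights, and not all of them vanish because $V$ is irreducible. So the depth is smaller than $d$ at all other nearby points of the line.

The points of a given positive depth thus form a discrete subset of the line. Hence $Z$ meets each line $x_-=\mathrm{const}$ in a countable set, and it has measure zero by Fubini's theorem.
\end{proof}

We will need to recognize the $\tau$-functions of a datum from other solutions of (\ref{hir}).

\begin{lemma}\label{l5}
Let $J$ be an open interval and $D=\{x_\pm\in J\}$. Let $\varphi$ be a real-analytic $\E_\sigma$-valued free wave on $D$, and let $\tau_j'$ be a real-analytic solution of (\ref{hir}) on $D$ with $\overline{\tau_j'}=\tau_{\sigma j}'$. Suppose that on $t=0$ all $\tau_j'$ are nonzero, and positive at the fixed nodes. Then the $\tau$-functions of the datum of $q'=\varphi+\sum_j\alpha_j^\vee\log\tau_j'$ are equal on $D$ to $\tau_j'e^{-F_j}$. Here $F_j$ is the free wave with the same Cauchy data as $\log\tau_j'$.
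\end{lemma}

\begin{proof}
The free wave of the new datum is $\tilde\varphi=\varphi+\sum_k\alpha_k^\vee F_k$. Replace $\tau_k'$ by $\tau_k'e^{-F_k}$ and $\varphi$ by $\tilde\varphi$. Both sides of (\ref{hir}) are then multiplied by $e^{-2F_j}$.

So the functions $\tau_j'e^{-F_j}$ and the $\tau$-functions of the new datum solve the same system (\ref{hir}). Near $t=0$ their logarithms solve the same semilinear wave system (\ref{log}) with zero Cauchy data, so they agree there. Both families are real-analytic, so they agree on $D$.
\end{proof}

\begin{remark}
The continuation (\ref{q}) past the singularities is canonical. For real-analytic data it is the analytic continuation, and for general data it is the limit of such continuations. Restarting it from a line $t=t_0$ that misses $Z$ gives the same field. This follows from Lemma \ref{l5} for polynomial data, and in general by approximation on compact intervals.
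\end{remark}

Put $\mathcal V=\sum_jn_je^{-(\alpha_j,q)}$ and
\[
\theta_\pm=\tfrac12(\partial_\pm q,\partial_\pm q)\,dx_\pm+\tfrac14\mathcal V\,dx_\mp .
\]
These forms are single-valued off $Z$, and they are closed by (\ref{toda}). On a line $t=\mathrm{const}$ the forms $2(\theta_+\pm\theta_-)$ restrict to the energy density (\ref{ham}) and the momentum density.

\begin{proposition}
If the datum is smooth and $Z$ is discrete, then $\theta_\pm$ are exact on $\R^2\setminus Z$. Thus no energy or momentum is created or lost at a singularity.
\end{proposition}

\begin{proof}
The function $S=\sum_j2(\alpha_j,\alpha_j)^{-1}\log|\tau_j|$ is single-valued off $Z$, and $\Box S=\mathcal V$ by (\ref{log}). Hence $\theta_++d(\partial_+S)=\gamma\,dx_+$ for some function $\gamma$. This form is closed, so $\gamma$ is constant on every line $x_+=\mathrm{const}$ that misses $Z$. Such lines are dense. By continuity $\gamma(x,t)=\gamma(x_+,0)$ on all of $\R^2\setminus Z$, so $\gamma\,dx_+$ is exact. The form $\theta_-$ is treated in the same way.
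\end{proof}

\section{The generic singularities}

The idea is to perturb the constant element $h$ rather than the datum. The group $\G_\sigma$ supplies all the directions required by Lemma \ref{l4}, and Lemma \ref{l5} turns the result into a perturbation of the datum.

\begin{proof}[Proof of Theorem \ref{t1}(c)]
The set $\mathcal O_R$ is open because $K_R$ is compact and the $\tau_j$ depend continuously on the datum in $C^1(K_R)$.

Smooth data that are polynomial on $[-R-2,R+2]$ are dense in $\mathcal M$. Fix such a datum and an integer $m\ge1$. It suffices to move the datum into $\mathcal O_R$ by a smooth perturbation supported in $[-R-1,R+1]$ and arbitrarily small in $C^m$. We keep $T$ fixed and change $h$ finitely many times, starting from $h=1$.

To \emph{insert} $\kappa\in\G_\sigma$ at $y\in[-R,R]$ means to replace $h$ by $T(0,y)\kappa T(y,0)h$. On the line $x_+=y$ this replaces $g^h$ by $\kappa g^h$.

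Inserting finitely many real-analytic families that pass through $1$ gives a family $h(\zeta)$, $\zeta\in\R^N$, with $h(0)=h$. The matrix elements of $g^{h(\zeta)}(P)$ are real-analytic in $(P,\zeta)\in K_{R+2}\times\R^N$. Their first $\zeta$-derivatives at $\zeta=0$ are those of the separate insertions. Each change below uses an arbitrarily small $\zeta$. So we can keep all $\tau_j^h$ as close to $\tau_j$ in $C^{m+1}(K_{R+2})$ as we wish. In particular, by Theorem \ref{t1}(a), the functions of the fixed nodes stay positive, and Lemma \ref{l4} applies throughout.

\emph{Step 1: removal of the points of depth at least three.}
The depth $d(g^h(P))$ is upper semicontinuous in $P$, so it has a maximum $d_*$ on $K_R$. Suppose $d_*\ge3$, and let $K_*\subset K_R$ be the compact set where the maximum is attained.

For $P\in K_*$ consider the insertion at $x_+(P)$ of the family from Lemma \ref{l4}(ii). Let $\Phi(P,\zeta)$ be the part of $g^{h(\zeta)}(P)v$ of depth less than $d_*$. It takes values in a finite-dimensional space. The condition $\mathrm{rank}\,\partial_\zeta\Phi\ge3$ is open. So finitely many insertions make it hold on a neighbourhood $\mathcal U$ of $K_*\times\{0\}$ in $\R^2\times\R^N$.

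The zero set of $\Phi$ in $\mathcal U$ is covered by countably many submanifolds of dimension $2+N-3=N-1$. Its projection to $\R^N$ therefore has measure zero. Since $\Phi(P,0)\ne0$ on $K_R\setminus K_*$, for small $\zeta$ every zero $(P,\zeta)$ with $P\in K_R$ lies in $\mathcal U$. Hence there are arbitrarily small $\zeta$ for which $\Phi(\cdot,\zeta)$ has no zero in $K_R$.

Such a change lowers $d_*$. After finitely many repetitions we reach $d_*\le2$.

\emph{Step 2: nondegeneracy.}
Now let $P\in K_R$ be a zero of $\tau_j^h$. By Lemmas \ref{l3} and \ref{l4}, $w(g^h(P))=s_js_{\sigma j}$ with non-adjacent nodes, and only $\tau_j^h$ and $\tau_{\sigma j}^h$ vanish at $P$. The first component of $g^h(P)v_j$ has weight $\Lambda_j-\hat\alpha_j$. Inserting $\exp(ze_j+\bar ze_{\sigma j})$ at $x_+(P)$ changes $\tau_j^h(P)$ by
\[
z\,\la f_jv_j,g^h(P)v_j\ra+O(|z|^2),\qquad\text{where }\la f_jv_j,g^h(P)v_j\ra\ne0 .
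\]
By compactness, finitely many such insertions make each map $(P,\zeta)\mapsto\tau_j^{h(\zeta)}(P)\in\C$ a submersion near $(\{\tau_j^h=0\}\cap K_R)\times\{0\}$. By the parametric transversality theorem, for almost all small $\zeta$ every zero of $\tau_j^{h(\zeta)}$ in $K_R$ is nondegenerate. The condition $d_*\le2$ persists for small $\zeta$. So all zeros in $K_R$ now satisfy the conditions defining a simple vortex.

\emph{Step 3: return to the datum.}
The final functions $\tau_j^h$ are close to $1$ on $t=0$. With principal logarithms, the datum of $\varphi+\sum_j\alpha_j^\vee\log\tau_j^h$ is $C^m$-close to the original one on $[-R-1,R+1]$. Join the two data by a fixed cut-off function that equals $1$ on $[-R,R]$ and is supported in $[-R-1,R+1]$. By Lemma \ref{l5}, on $K_R$ the $\tau$-functions of the resulting datum differ from the $\tau_j^h$ by smooth nonvanishing factors. So this datum lies in $\mathcal O_R$.
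\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\sigma=\mathrm{id}$, then $Z$ is empty by Theorem \ref{t1}(a). If $A=\A_1^{(1)}$ and $\sigma\ne\mathrm{id}$, it is empty by Lemma \ref{l4}. This settles class I. In all other cases $\sigma\ne\mathrm{id}$ and $r\ge2$.

\emph{Suppose that every exchanged pair of nodes is adjacent.}
Take such a pair. Since the EDD is connected, one of its nodes, say $j$, has a neighbour $k\ne\sigma j$. If $\sigma k=k$, then $j,k,\sigma j$ form a triangle. Otherwise $j,k,\sigma k,\sigma j$ form a square. An affine diagram that contains a cycle is that cycle. So we obtain exactly the two cases of class II.

In these cases there can be no simple vortex. Therefore $\mathcal O_R$ is the set of data with $Z\cap K_R=\emptyset$. By Theorem \ref{t1}(b) and (c), the data in $\bigcap_{R\in\mathbb N}\mathcal O_R$ have global solutions and are generic. Data that blow up are given in Examples \ref{e1} and \ref{e2}.

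\emph{Suppose that $j\ne\sigma j$ are not adjacent.}
Take $\varphi_\pm=0$, $z=e^{i\pi/4}$ and
\[
h=e^Xe^{-Y}e^X,\qquad X=ze_j+\bar ze_{\sigma j},\qquad Y=z^{-1}f_j+\bar z^{-1}f_{\sigma j}.
\]
Then $hv_k=v_k$ for $k\ne j,\sigma j$. The generators $e_{\sigma j}$ and $f_{\sigma j}$ annihilate $v_j$ and $f_jv_j$. A $2\times2$ computation therefore gives $hv_j=-z^{-1}f_jv_j$ and $hf_jv_j=zv_j$. By (\ref{der}),
\[
\tau_j^h=-\sqrt{c_j/2}\,(x-it)+O(x^2+t^2),\qquad\tau_k^h(0,0)=1\quad(k\ne j,\sigma j).
\]
For small $\varepsilon>0$, no $\tau_k^h$ vanishes on the segment $t=-\varepsilon$, $|x|<3\varepsilon$, and the functions of the fixed nodes are positive there.

Shift time so that this segment lies on $t=0$, and apply Lemma \ref{l5}. We get a smooth datum on $[-2\varepsilon,2\varepsilon]$ such that every extension of it in $\mathcal M$ has a simple vortex at $(0,\varepsilon)$. A simple vortex persists under $C^1$-small changes of the $\tau_k$, so the set of data with a simple vortex is open. In the compact-open topology it is dense, because the interval can be translated arbitrarily far away.
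\end{proof}

\section{Examples}

Below all roots have squared length $2$.

\begin{example}\label{e1}
Let $A=\A_2^{(1)}$ and let $\sigma$ exchange the nodes $1$ and $2$. Introduce real fields by
\[
(\alpha_0,q)=-2\xi,\qquad(\alpha_1,q)=\xi+i\eta,\qquad(\alpha_2,q)=\xi-i\eta .
\]
The RHF is
\begin{gather*}
\mathcal H=\xi_t^2+\xi_x^2-\tfrac13(\eta_t^2+\eta_x^2)+e^{2\xi}+2e^{-\xi}\cos\eta,\\
\Box\xi=e^{-\xi}\cos\eta-e^{2\xi},\qquad\Box\eta=-3e^{-\xi}\sin\eta .
\end{gather*}
Take a datum with $\eta=\pi$ and $\xi=\xi_t=\eta_t=0$ on $[-3,3]$. In the triangle over this interval $\eta=\pi$, and $\xi$ depends only on $t$. For $t\ge0$ we have $\xi_{tt}\le-e^{-\xi}$, hence $\xi_t\le0$ and $\xi_t^2\ge2(e^{-\xi}-1)$. So $\xi$ reaches $-\infty$ no later than
\[
\int_0^\infty\frac{ds}{\sqrt{2(e^s-1)}}=\frac{\pi}{\sqrt2}<3 .
\]
This solution blows up along a whole segment. By Theorem \ref{t2}, a suitable arbitrarily small perturbation of the datum gives a solution on all of $\R^2$.

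The mechanism is visible in (\ref{hir}). Here $\tau_0\ge1$, and the right-hand side for $j=1$ contains the factor $\overline{\tau_1}$. So at a zero of $\tau_1$ the product $\partial_+\tau_1\,\partial_-\tau_1$ must vanish as well. The two variables $x,t$ do not suffice to meet these conditions.
\end{example}

\begin{example}\label{e2}
Let $A=\A_3^{(1)}$, with the nodes in cyclic order, and $\sigma=(0\,1)(2\,3)$. Put
\[
(\alpha_0,q)=\overline{(\alpha_1,q)}=\xi+i\eta,\qquad(\alpha_2,q)=\overline{(\alpha_3,q)}=-\xi+i\chi .
\]
The RHF is
\begin{gather*}
\Box\xi=e^{-\xi}\cos\eta-e^{\xi}\cos\chi,\\
\Box\eta=-3e^{-\xi}\sin\eta-e^{\xi}\sin\chi,\qquad\Box\chi=-3e^{\xi}\sin\chi-e^{-\xi}\sin\eta .
\end{gather*}
Data with $\eta=\pi$, $\chi=\xi=0$ and zero velocities on $[-3,3]$ blow up as in Example \ref{e1}. A generic solution is again global.

The involutions $(1\,3)$ and $(0\,2)(1\,3)$ of the same diagram exchange non-adjacent nodes. Together with $\sigma=\mathrm{id}$, this shows that the single complex theory $\A_3^{(1)}$ has RHF in all three classes.
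\end{example}

\begin{example}
Let $A=\boldsymbol D_{r+1}^{(1)}$, and let $\sigma$ exchange $\alpha_r=\epsilon_r-\epsilon_{r+1}$ and $\alpha_{r+1}=\epsilon_r+\epsilon_{r+1}$, where the $\epsilon_k$ are orthonormal. This is the fourth example of \cite{GG05}. It belongs to class III, and $q^-$ has the single component $q^-_{r+1}$.

For every datum $\tau_0,\dots,\tau_{r-1}\ge1$, so $Z$ is the zero set of the one complex function $\tau_r$. For generic data $Z$ is discrete, and $q^-_{r+1}$ changes by $\pm4\pi$ around each of its points. The topological charge jumps by this amount when the time slice crosses the point.
\end{example}

\section{Conclusions}

We described the generic singularities of all RHF of ATFT that come from $\mathbb Z_2$-symmetries of the EDD, for data of any size. They can be read off the orbits of $\sigma$. A fixed node produces no singularity. An exchanged pair of adjacent nodes produces singularities only for exceptional data. An exchanged pair of non-adjacent nodes produces stable point vortices.

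Several questions remain open. Genericity is meant here in the sense of Baire, and it would be interesting to have an almost sure version for random data. In class III one may ask when a solution with localized data has only finitely many vortices. Finally, our perturbations do not preserve periodicity in $x$, so the problem on the circle needs a separate argument.

\end{document}
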